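\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[ruled,noend,linesnumbered]{algorithm2e}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cOtilde}{\tilde{\mathcal{O}}}
\newcommand{\LCA}{\mathsf{LCA}}
\DeclareMathOperator{\weight}{weight}
\DeclareMathOperator{\pre}{pre}
\DeclareMathOperator{\level}{level}
\DeclareMathOperator{\exit}{exit}
\newcommand{\problem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Query:} #3\end{minipage}}\par\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{property}[theorem]{Property}

\title{Optimal Heaviest Induced Ancestors in Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

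\begin{document}
\maketitle

\begin{abstract}
The Heaviest Induced Ancestors (HIA) problem of Gagie, Gawrychowski, and Nekrich [CCCG 2013] underlies several data structures for longest common substrings. Its input is two rooted trees with at most $n$ nodes each, whose leaves carry the same set of labels and whose node weights increase away from the root. A query names one node in each tree. It asks for the heaviest pair of their ancestors whose subtrees have a label in common.

Charalampopoulos, Dudek, Gawrychowski, and Pokorski [CPM 2023] achieved query time $\cO(\log n/\log\log n)$, which is optimal for near-linear space, but their space bound exceeds $n\log^2 n$ words. With $\cO(n)$ words, the best known query time was $\cO(\log^2 n/\log\log n)$ [Abedin, Hooshmand, Ganguly, Thankachan; Algorithmica 2022]. We give a deterministic data structure that has both size $\cO(n)$ and query time $\cO(\log n/\log\log n)$, and is built in near-linear time. More generally, with $\cO(S)$ words of $w$ bits, for any $S\ge n$, we answer queries in $\cO(1+\log n/\log(Sw/n))$ time. This matches the cell-probe lower bound along the whole tradeoff. As a consequence, a longest common substring of a static and a dynamic string can be maintained in linear space with optimal update time.

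Our main tools are a charging argument, which leaves $\cO(\log n/\log\log n)$ candidate answers per label, and an encoding that spends $\cO(\log\log n)$ bits per candidate. The encoding relies on Fredman's method of counting the orderings of pairwise sums.
\end{abstract}

\section{Introduction}

A suffix tree takes space linear in the length of its text, and so do many of the structures commonly attached to it. This matters because an index stays in memory for as long as it is queried. A single component with a polylogarithmic overhead determines the size of the whole index.

In indexes for longest common substring (LCS) queries, that component is often a structure for the \emph{Heaviest Induced Ancestors} problem of Gagie et al.~\cite{GGN}. The problem concerns two rooted trees $T_1$ and $T_2$. They are \emph{weighted}, meaning that each node has a weight and is heavier than its parent. They are also \emph{labelled}, meaning that the leaves of each tree are in bijection with one common set of labels.

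\begin{definition}
A pair $(u_1,u_2)\in T_1\times T_2$ is \emph{induced} if some label occurs both in the subtree of $u_1$ and in the subtree of $u_2$.
\end{definition}

\problem{Heaviest Induced Ancestors (HIA)}
{Weighted and labelled trees $T_1$ and $T_2$ with at most $n$ nodes each.}
{For $v_1\in T_1$ and $v_2\in T_2$, find ancestors $u_1$ of $v_1$ and $u_2$ of $v_2$ that form an induced pair and maximize $\weight(u_1)+\weight(u_2)$.}

\subparagraph{Previous results and our contribution.}
The known bounds are collected in Table~\ref{tab:results}. Abedin et al.~\cite{AHGT} improved the original tradeoffs of~\cite{GGN} and gave the fastest linear-size structure known so far. Charalampopoulos, Gawrychowski, and Pokorski~\cite{CGP} reduced reachability in butterfly graphs to HIA. By a theorem of P\u{a}tra\c{s}cu~\cite{Pat}, a structure with $S$ words of $w$ bits thus needs query time $\Omega(\log n/\log(Sw/n))$; we recall the reduction in Appendix~\ref{app:lb}. For $w=\Theta(\log n)$ and $S=\cOtilde(n)$, this bound is $\Omega(\log n/\log\log n)$.\footnote{We write $\cOtilde(f)$ for $f\cdot\log^{\cO(1)}n$, and $\epsilon$ denotes an arbitrary positive constant.}

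Charalampopoulos, Dudek, Gawrychowski, and Pokorski~\cite{CDGP} attained this query time in $\cOtilde(n)$ space. Their main component takes $\cO(nb^2\log^2n/\log^2b)$ words, where the parameter $b$ must be $\log^{\Omega(1)}n$ for the query time to be optimal. The best choice of $b$ gives $\cO(n\log^{2+\epsilon}n)$ words. We remove this overhead entirely.

\begin{theorem}\label{thm:main}
HIA queries can be answered in $\cO(\log n/\log\log n)$ worst-case time by a data structure of $\cO(n)$ words, which can be built deterministically in $\cOtilde(n)$ time. Apart from the node weights, it occupies $\cO(n\log n)$ bits.
\end{theorem}

This is also faster than the linear-size structure of~\cite{AHGT} by a factor of $\log n$. A simpler variant of the construction makes use of additional space or longer words. Together, the two match the lower bound for all $S\ge n$ and all $w$.

\begin{theorem}\label{thm:tradeoff}
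For every $S\ge n$ and every word size $w\ge\log n$, HIA queries can be answered in $\cO(1+\log n/\log(Sw/n))$ worst-case time by a data structure of $\cO(S)$ words, which can be built deterministically in $\cOtilde(n\sqrt{Sw/n})$ time.
\end{theorem}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|}
\hline
\textbf{Size} & \textbf{Query time} & \textbf{Paper}\\ \hline
$S$ & $\Omega(\log n/\log(Sw/n))$ & \cite{CGP,Pat}, see Appendix~\ref{app:lb}\\ \hline
$\cO(n)$ & $\cO(\log^2n/\log\log n)$ & \cite{AHGT}\\ \hline
$\cO(n\log n)$ & $\cO(\log n\log\log n)$ & \cite{AHGT}\\ \hline
$\cO(n\log^2n)$ & $\cO(\log n)$ & announced in \cite{GGN}\\ \hline
$\cO(n\log^{2+\epsilon}n)$ & $\cO(\log n/\log\log n)$ & \cite{CDGP}\\ \hline
$\cO(n^{1+\epsilon})$ & $\cO(1)$ & \cite{CGP}\\ \hline
$\cO(n)$ & $\cO(\log n/\log\log n)$ & Theorem~\ref{thm:main}\\ \hline
$\cO(S)$, for any $S\ge n$ & $\cO(1+\log n/\log(Sw/n))$ & Theorem~\ref{thm:tradeoff}\\ \hline
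\end{tabular}
\caption{Bounds for the HIA problem, with sizes in $w$-bit words.}
\label{tab:results}
\end{table}

\subparagraph{Applications of HIA.}
Take the suffix trees of the reverse of a text and of the text itself, weighted by string depth. Give two leaves the same label if they stand for a prefix of the text and the suffix that follows it. An induced pair then spells a substring of the text, and its weight is the length of this substring. An HIA query therefore finds the longest match around the point where two fragments are joined. This idea has been used for LCS queries on LZ77-compressed texts~\cite{GGN} and for LCS under edits~\cite{AHGT,CGP}.

For one static and one dynamic string, the update time $\cO(\log n/\log\log n)$ was obtained in~\cite{CDGP} with $\cOtilde(n)$ space, and it is optimal for such space~\cite{CGP}. We obtain it in linear space; the proof is in Appendix~\ref{app:lcs}.

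\begin{corollary}\label{cor:lcs}
Let $T$ be a static string and let $Q$ be a string subject to substitutions, both of length at most $n$. After $\cOtilde(n)$ preprocessing time, an LCS of $Q$ and $T$ can be maintained in $\cO(n)$ space and $\cO(\log n/\log\log n)$ time per substitution.
\end{corollary}

\subparagraph{Our techniques.}
The outline of the query algorithm comes from earlier work. As in~\cite{CDGP}, we cut both trees into \emph{heavy trees}, using a variant of the decomposition of Alstrup et al.~\cite{AHR} with depth $h=\cO(\log n/\log\log n)$. As in~\cite{GGN,CDGP}, a query visits $\cO(h)$ pairs of heavy trees and searches skylines of points in each pair. A point records the two nodes at which the paths to a label leave the two heavy trees. In linear space we can afford only $\cO(h)$ fields of $\cO(\log\log n)$ bits per label, and this raises three difficulties.

First, a label has points in up to $(h+1)^2$ pairs of heavy trees. We show that the pairs with at least two distinct points contain only $\cO(nh)$ distinct points in total. For the remaining pairs we store nothing.

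Second, $\cO(\log\log n)$ bits are too few to name a label or a node. The standard linear-space method of recovering a point from its local rank takes $\cO(\log^\epsilon n)$ time~\cite{CLP}, whereas we need constant time. We never recover the label. Instead, we locate the query in two wavelet trees~\cite{GGV,FMMN}, one for each input tree, and read one coordinate of the point from each side. A skyline appears in opposite orders on the two sides, so a point on one side can be matched with its copy on the other without a pointer.

Third, the structure of~\cite{CDGP} keeps a copy of each point for every pair of branches that the query could use. We keep such information only for blocks of points. Inside a block we have to compare sums of two arbitrary weights. By Fredman's hyperplane argument~\cite{Fre}, the outcomes of all these comparisons for $t$ points can be named with $\cO(t\log 2t)$ bits. Cabello et al.~\cite{CCILMO} considered such names as encodings of 3SUM instances, where decoding them is expensive. Our blocks are small enough to be decoded by a single lookup table.

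\section{Preliminaries}

We work in the word RAM with word size $w\ge\log n$, and assume that $n$ exceeds a suitable constant. Let $[n]=\{1,\ldots,n\}$. Nodes are identified by integers in $[n]$. Each weight fits in $\cO(1)$ words, and we only add and compare weights. All other data is packed, so $N$ bits take $\cO(1+N/w)$ words.

A node counts as its own ancestor and descendant. We write $\pre(z)$ for the preorder number of a node $z$, and $\ell_1\in T_1$ and $\ell_2\in T_2$ for the two leaves with label $\ell$.

\subparagraph{Lowest common ancestors.}
A structure of $\cO(n\log n)$ bits, built in linear time, returns the lowest common ancestor $\LCA(z,z')$ of two nodes in constant time~\cite{HT}. We use two elementary facts.

\begin{property}\label{prop:lca}
The following hold in every rooted ordered tree.
\begin{enumerate}[label=(\alph*)]
\item If $\pre(z)\le\pre(z')\le\pre(z'')$, then $\LCA(z,z'')$ is the higher of $\LCA(z,z')$ and $\LCA(z',z'')$.
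\item If $p$ is not a proper descendant of $y$, then $\LCA(z,p)=\LCA(y,p)$ for all descendants $z$ of $y$.
\end{enumerate}
\end{property}

\subparagraph{Rank and select.}
For an alphabet $\Sigma$ with $2\le|\Sigma|\le\log^{\cO(1)}N$, the following queries take constant time with $\cO(N\log|\Sigma|)$ bits~\cite{FMMN}.

\problem{RankSelect}{A string $W$ of length $N$ over $\Sigma$.}
{Return $W[i]$ (access), the number of occurrences of a given letter among the first $i$ letters (rank), or the position of its $i$-th occurrence (select).}

For a bit vector with $k$ ones, constant time is possible with $\log\binom Nk+\cO(N\log\log N/\log N)$ bits~\cite{RRR}. Since $\binom Nk\le t^k(1+1/t)^N$ for $t=\log N$, the number of bits is
\begin{equation}\label{eq:sparse}
\cO\big((k+N/\log N)\log\log N\big).
\end{equation}

\subparagraph{Range maximum queries.}
Fischer and Heun~\cite{FH} answer the following queries in constant time with $\cO(N)$ bits. Their structure does not consult the array, which can be discarded after the construction. Minima are handled in the same way.

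\problem{RangeMaximumQuery (RMQ)}{An array $A$ of $N$ elements of an ordered set.}
{For $i\le j$, return the position of a maximum of $A[i],\ldots,A[j]$.}

All these structures can be built deterministically in near-linear time. When we need them for a family of sequences, we concatenate the family, store the offsets, and build one structure. We pad the concatenation to length at least $n$, so that $\log N=\Theta(\log n)$ throughout.

\section{An $\cO(n)$-size Data Structure with Optimal Query Time}

Let $b=\lceil\log^{1/3}n\rceil$ and $h=\lceil\log_bn\rceil=\cO(\log n/\log\log n)$. Note that $\cO(nh)$ fields of $\cO(\log\log n)$ bits take $\cO(n\log n)$ bits. Everything that we define for one of the two trees is defined symmetrically for the other.

We use the decomposition of~\cite{CDGP}, with slightly different rounding. Let $s(z)$ be the number of nodes in the subtree of $z$, and let the \emph{layer} of $z$ be $\lceil\log_bs(z)\rceil$. An edge is \emph{heavy} if its endpoints have equal layers, and \emph{light} otherwise. The components that remain when the light edges are deleted are the \emph{heavy trees}. Let $\level(z)$ be the number of light edges above $z$. All nodes of a heavy tree have the same level.

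In a heavy tree $H$, delete every edge whose upper endpoint has at least two children in $H$. The remaining components are vertical paths, called \emph{branches}. We write $\bar e$ for the lowest node of a branch $e$. Contracting each branch of $H$ to a node gives an ordered tree, the \emph{shape} of $H$. Ancestry between branches refers to the shape, and we number the branches by its preorder.

\begin{lemma}\label{lem:decomp}
All levels are at most $h$. Every leaf is a heavy tree by itself, and every heavy tree has fewer than $2b$ branches.
\end{lemma}
\begin{proof}
Layers belong to $\{0,\ldots,h\}$ and decrease along light edges. Layer $0$ consists exactly of the leaves. This gives the first two claims.

Let $H$ be a heavy tree on layer $k$. The leaves of $H$ have disjoint subtrees of more than $b^{k-1}$ nodes each, and these lie in a subtree of at most $b^k$ nodes. So $H$ has fewer than $b$ leaves, and hence fewer than $b$ nodes with two or more children in $H$. Each branch ends in a node of one of these two kinds.
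\end{proof}

Following~\cite{CDGP}, we order the children of every node so that the light edges come first. For a descendant $z$ of the root of $H$, let $\exit_H(z)$ be the lowest ancestor of $z$ in $H$.

\begin{property}\label{prop:order}
If $z$ and $z'$ are descendants of the root of $H$ and $\pre(z)\le\pre(z')$, then $\pre(\exit_H(z))\le\pre(\exit_H(z'))$.
\end{property}
\begin{proof}
The nodes with exit $y$ are $y$ itself and the descendants of its light children. They form an interval of the preorder that starts at $y$.
\end{proof}

Every node stores its parent, preorder number, level, heavy tree, and branch number. Every heavy tree stores its root and its shape, the latter in $\cO(b)$ bits. We also build LCA structures for both trees. All of this takes $\cO(n\log n)$ bits.

From now on, $H$ denotes a heavy tree of $T_1$ and $K$ a heavy tree of $T_2$. The list $L(H)$ consists of the labels below the root of $H$, sorted by the preorder of the \emph{other} tree $T_2$. Symmetrically, $L(K)$ is sorted by the preorder of $T_1$. The lists have total length $\cO(nh)$, so we cannot store them explicitly. The next two lemmas provide all the access to them that we need.

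The \emph{children} of $H$ are the heavy trees whose roots have their parents in $H$. We store them in an array, numbered $1,2,\ldots$ by non-increasing subtree size. The subtree of child number $t$ is smaller than that of $H$ by a factor of at least $t$. Hence, if a path from the root enters children with numbers $t_1,\ldots,t_k$, then
\begin{equation}\label{eq:telescope}
k\le h\qquad\text{and}\qquad \log t_1+\dots+\log t_k\le\log n.
\end{equation}

\begin{lemma}\label{lem:exit}
With $\cO(n\log n)$ bits, given $H$ and a position in $L(H)$, we can find in constant time the node $\exit_H(\ell_1)$ for the label $\ell$ at this position.
\end{lemma}
\begin{proof}
If $H$ is a leaf of $T_1$, the answer is this leaf. Otherwise, $\ell$ lies below exactly one child of $H$, and the answer is the parent of the root of this child. For every position of every such list, we write the number of the child in binary without leading zeros. We concatenate these numbers and mark their beginnings in a bit vector. Each $H$ stores how many numbers precede those of $L(H)$, so two select queries delimit the required number. By~\eqref{eq:telescope}, each label contributes at most $\log n+h$ bits to the concatenation.
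\end{proof}

For a query $(v_1,v_2)$, let $H_0,\ldots,H_\alpha$ be the heavy trees on the path from the root of $T_1$ to $v_1$. Define $K_0,\ldots,K_\beta$ likewise for $v_2$. For $0\le i\le\alpha$, let
\[
\rho_i=\big|\{\ell\in L(H_i):\pre(\ell_2)\le\pre(v_2)\}\big|,\qquad
d_i=\max_{\ell\in L(H_i)}\level(\LCA(v_2,\ell_2)),
\]
and let $c_i$ be the position in $L(H_i)$ of a label that attains this maximum. Exchanging the roles of the trees defines $\rho'_j$, $d'_j$, and $c'_j$ for $0\le j\le\beta$.

\begin{lemma}\label{lem:locate}
With $\cO(n\log n)$ bits, all values $\rho_i,d_i,c_i$ and $\rho'_j,d'_j,c'_j$ of a query can be computed in $\cO(h)$ total time.
\end{lemma}
\begin{proof}
By symmetry, it suffices to compute $\rho_i$, $d_i$, and $c_i$. The \emph{name} of child number $t$ is the base-$b$ representation of $t$, followed by a terminator $\#$. The \emph{code} of a heavy tree is the concatenation of the names on the path to it from $H_0$. Consider the trie of all codes. Every nonempty proper prefix of a name is the digit string of that name or of a sibling's name, so the trie has $\cO(n)$ nodes. By~\eqref{eq:telescope}, its depth is at most $\log_bn+2h\le3h$. We store it with parent pointers, and each heavy tree points to the node of its code.

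The leaves of the trie correspond to the leaves of $T_1$. For a trie node $g$, let $L(g)$ list the labels below $g$ in the preorder of $T_2$. If $g$ is the code of $H$, then $L(g)=L(H)$. For each internal node $g$ we store a string whose $k$-th letter is the letter leading from $g$ towards the $k$-th label of $L(g)$. These strings have total length at most $3hn$ over $b+1$ letters, so they take $\cO(n\log n)$ bits with rank and select support. One rank query counts the labels of a prefix of $L(g)$ that lie below a given child of $g$. One select query converts a position in the list of a child into a position in $L(g)$.

For every $H$ we also store an array $\Lambda_H$ with support for range minima. If $\ell$ and $\ell'$ are at positions $k$ and $k+1$ of $L(H)$, then $\Lambda_H[k]=\level(\LCA(\ell_2,\ell'_2))$. These arrays have $\cO(nh)$ entries of $\cO(\log\log n)$ bits. Finally, we store $L(H_0)$ explicitly, and every node $v_2\in T_2$ stores its value $\rho_0$.

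Given a query, we find the trie path to the code of $H_\alpha$. Walking down this path with rank queries gives all $\rho_i$. Let $d_i^-$ and $d_i^+$ be the values of $\level(\LCA(v_2,\ell_2))$ for the labels $\ell$ at positions $\rho_i$ and $\rho_i+1$ of $L(H_i)$, or $-1$ if the position does not exist. By Property~\ref{prop:lca}(a), $d_i=\max(d_i^-,d_i^+)$, and one of these two positions serves as $c_i$.

We compute $d_0^-$ and $d_0^+$ directly. If $\rho_{i+1}\ge1$, we walk up the trie with select queries to convert position $\rho_{i+1}$ of $L(H_{i+1})$ into a position $k\le\rho_i$ of $L(H_i)$. By Property~\ref{prop:lca}(a),
\[
d_{i+1}^-=\min\big(d_i^-,\ \Lambda_{H_i}[k],\ldots,\Lambda_{H_i}[\rho_i-1]\big),
\]
which takes at most one range minimum query. The value $d_{i+1}^+$ is found symmetrically. Each edge of the trie path is traversed $\cO(1)$ times.
\end{proof}

The structures of both lemmas can be built in $\cOtilde(n)$ time by writing out the lists.

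The \emph{cell} $(H,K)$ is the set of labels common to $L(H)$ and $L(K)$. It is nonempty exactly when the roots of $H$ and $K$ are induced. The \emph{point} of a label $\ell$ in this cell is $(\exit_H(\ell_1),\exit_K(\ell_2))$. By definition, the cell $(H_i,K_j)$ is nonempty if and only if $j\le d_i$, and likewise if and only if $i\le d'_j$. In that case it contains the label at position $c_i$ of $L(H_i)$ and the label at position $c'_j$ of $L(K_j)$.

For such a cell, let $x_1=\exit_{H_i}(v_1)$ and $x_2=\exit_{K_j}(v_2)$. The \emph{value} of a point $(p,q)$ is
\[
\weight(\LCA(x_1,p))+\weight(\LCA(x_2,q)).
\]
A \emph{restricted HIA query} receives a nonempty cell $(H_i,K_j)$, the nodes $x_1,x_2$, and the numbers $\rho_i,c_i,\rho'_j,c'_j$. It returns a point of the cell with the largest value. Algorithm~\ref{alg:hia} reduces an HIA query to restricted ones, by a version of the two-pointer walk of~\cite{GGN,CDGP}.

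\begin{algorithm}
\DontPrintSemicolon
find $H_0,\ldots,H_\alpha$ and $K_0,\ldots,K_\beta$, and the exits of $v_1$ and $v_2$ from them\;
compute the values of Lemma~\ref{lem:locate}, and set $d_{\alpha+1}\gets0$\;
\For{$i\gets0,\ldots,\alpha$}{
  \For{$j\gets d_{i+1},\ldots,d_i$}{
    $x_1\gets\exit_{H_i}(v_1)$ and $x_2\gets\exit_{K_j}(v_2)$\;
    $(p,q)\gets$ the answer to the restricted HIA query for $(H_i,K_j)$\;
    record the pair $(\LCA(x_1,p),\LCA(x_2,q))$\;
  }
}
\Return{a recorded pair with the largest total weight}\;
\caption{Answering the HIA query $(v_1,v_2)$.}
\label{alg:hia}
\end{algorithm}

\begin{lemma}\label{lem:walk}
Algorithm~\ref{alg:hia} is correct. It asks at most $2h+1$ restricted HIA queries and spends $\cO(h)$ additional time.
\end{lemma}
\begin{proof}
The first line takes $\cO(h)$ time, by repeatedly moving to the parent of the root of the current heavy tree. The lists $L(H_i)$ are nested, so $d_0\ge\dots\ge d_{\alpha+1}=0$. The number of restricted queries is therefore $d_0+\alpha+1\le2h+1$, and each concerns a nonempty cell. Every recorded pair consists of ancestors of $v_1$ and $v_2$, and is induced by any label with point $(p,q)$.

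Let $(u_1,u_2)\in H_i\times K_j$ be an optimal pair, induced by a label $\ell$. Then $j\le d_i$. Suppose that $j<d_{i+1}$. Then the roots of $H_{i+1}$ and $K_{j+1}$ are induced ancestors of $v_1$ and $v_2$. They lie strictly below $u_1$ and $u_2$, which contradicts optimality. So the algorithm visits $(H_i,K_j)$. There, $u_1$ is an ancestor of both $x_1$ and $\exit_{H_i}(\ell_1)$, and similarly for $u_2$. Hence the point of $\ell$ has value at least $\weight(u_1)+\weight(u_2)$.
\end{proof}

\subsection{Restricted HIA Queries}\label{sec:restricted}

By Lemma~\ref{lem:walk}, Theorem~\ref{thm:main} follows from the next statement.

\begin{theorem}\label{thm:restricted}
Restricted HIA queries can be answered in constant time with $\cO(n\log n)$ additional bits, which can be computed deterministically in $\cOtilde(n)$ time.
\end{theorem}

We first describe what is stored, then show how to navigate it, and then give the query procedure. One ingredient, the search within a block, is deferred to Section~\ref{sec:blocks}.

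\subparagraph{Preprocessing.}
Several labels of a cell may have the same point. We call the smallest of them the \emph{representative} of the point. A cell is \emph{rich} if it has at least two distinct points.

\begin{lemma}\label{lem:count}
The numbers of distinct points of all rich cells sum to at most $2(2h+1)n$.
\end{lemma}
\begin{proof}
In each rich cell, charge every representative other than the smallest label of the cell. A cell with $m\ge2$ distinct points makes $m-1\ge m/2$ charges.

Suppose that $\ell$ is charged in a cell $(H,K)$ with levels $(i,j)$. Let $(H',K')$ be a cell that contains $\ell$ and has levels $i'>i$ and $j'>j$. Then $H'$ lies below a child of $H$, and $K'$ lies below a child of $K$ (possibly they are these children). So all labels of $(H',K')$ belong to $(H,K)$ and have the same point there as $\ell$. Since $\ell$ represents this point, it is the smallest label of $(H',K')$, and it is not charged in that cell.

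A label belongs to at most one cell for each pair of levels. It is therefore charged at most once for each of the $2h+1$ values of $i-j$.
\end{proof}

The \emph{class} of a point $(p,q)$ is the pair of branch numbers of $p$ and $q$, an element of $[2b]^2$. The point \emph{survives} unless its cell has another point $(p',q')$ of the same class in which $p'$ is a descendant of $p$ and $q'$ is a descendant of $q$. For every query, such a point $(p',q')$ has value at least that of $(p,q)$. Hence the largest value in a cell is always attained by a surviving point.

We lay out the cells in a sequence that is not itself stored. For $i,j\in\{0,\ldots,h\}$, \emph{row} $(i,j)$ is the concatenation of the lists $L(K)$ over all $K$ of level $j$, padded to length $n$. The contents of the row do not depend on $i$, and each $K$ stores the offset of $L(K)$ in it. The \emph{layout} is the concatenation of all rows. A nonempty cell $(H,K)$ is an interval of $L(K)$, because the subtree of the root of $H$ is an interval of the preorder of $T_1$. If the cell has levels $(i,j)$, we assign to it the copy of this interval in row $(i,j)$. Distinct cells receive disjoint intervals.

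In the interval of each rich cell, mark the representatives of its surviving points. Reading the marks from left to right gives a sequence $X$ of points. By Lemma~\ref{lem:count}, $|X|=\cO(nh)$. The surviving points of one rich cell form a contiguous \emph{segment} of $X$. By Property~\ref{prop:order}, each segment is sorted by the preorder of the first coordinates. Exchanging the roles of the trees gives a second layout and a sequence $Y$ of the same points, whose segments are sorted by the second coordinates.

Let $B=b^2$. Cutting $X$ after every $B$-th point divides it into \emph{chunks}. Cutting it also at the ends of all segments divides it into \emph{blocks}. We store the following for $X$, and symmetrically for $Y$.

\begin{enumerate}[label=(D\arabic*)]
\item Three bit vectors over the layout, with rank and select support. They indicate the first positions of the intervals of rich cells, their last positions, and the marked representatives.
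\item The string of classes of the points of $X$, with rank and select support.
\item For each class, an RMQ structure over the sums $\weight(p)+\weight(q)$ for the points $(p,q)$ of this class, in the order of $X$.
\item For all $e,f\in[2b]$, $\mathit{side}\in\{\mathrm{left},\mathrm{right}\}$, and $\sigma,\tau\in\{0,1\}$, an RMQ structure over an array with one entry per chunk, defined next.
\end{enumerate}

Fix $e$, $f$, and $\mathit{side}$. Consider a cell $(H,K)$ such that $H$ has a branch $e$ and $K$ has a branch $f$, and a point $(p,q)$ of this cell with $q\notin f$. Its \emph{type} $(\sigma,\tau)$ is defined as follows.
\begin{itemize}
\item We set $\sigma=0$ if the branch of $p$ is a proper descendant of $e$, or if $p\in e$ and $\mathit{side}=\mathrm{right}$. Otherwise $\sigma=1$.
\item We set $\tau=0$ if the branch of $q$ is a proper descendant of $f$. Otherwise $\tau=1$.
\end{itemize}
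The \emph{key} of the point is
\[
\sigma\cdot\weight(\LCA(\bar e,p))+\tau\cdot\weight(\LCA(\bar f,q)).
\]
In the array for $(e,f,\mathit{side},\sigma,\tau)$, the entry of a chunk is the largest key among its points of type $(\sigma,\tau)$. The entry is $-\infty$ if there are no such points or if the chunk is not a block.

Each bit vector of (D1) has length $(h+1)^2n$ and $\cO(nh)$ ones. By~\eqref{eq:sparse} and $h=\cO(\log n)$, it takes $\cO(nh\log\log n)$ bits. The string (D2) takes $\cO(nh\log b)$ bits. The arrays behind (D3) and (D4) are discarded. They have total lengths $|X|$ and $32b^2\lceil|X|/B\rceil$, so their RMQ structures take $\cO(nh)$ bits. The total is $\cO(n\log n)$ bits.

To build these components, we list all $\cO(nh^2)$ pairs of a cell and one of its labels. We find the surviving points by sorting and scanning each class of each cell. We then evaluate $\cO(b^2)$ keys per point. This takes $\cOtilde(n)$ time.

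\subparagraph{Properties of the segments.}
The surviving points of one class in one cell lie on two fixed vertical paths and form a skyline. No two of them share a coordinate, and if one is lower in the first coordinate, then it is higher in the second. This has the following consequence.

\begin{property}\label{prop:reverse}
Consider the points of one class in a segment of $X$, from left to right. Their first coordinates get strictly deeper and their second coordinates get strictly shallower. In $Y$, they appear in the reverse order.
\end{property}

Now fix a restricted query. We drop the indices and write $H,K,x_1,x_2,\rho,c,\rho',c'$ for its input. Let $e$ and $f$ be the branches that contain $x_1$ and $x_2$.

Position $c'$ of $L(K)$ gives a position of the layout in the interval of $(H,K)$. Rank queries on the first two bit vectors of (D1) tell whether this position lies in the interval of a rich cell, that is, whether $(H,K)$ is rich. If it is not, the cell has a single point. We obtain its first coordinate by applying Lemma~\ref{lem:exit} to position $c$ of $L(H)$, and its second coordinate from position $c'$ of $L(K)$. This answers the query.

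Assume from now on that the cell is rich. A constant number of queries to (D1) give its segment of $X$ and divide the segment into two parts. The \emph{left part} consists of the points whose representatives are among the first $\rho'$ labels of $L(K)$, and the \emph{right part} consists of the rest. By Property~\ref{prop:order}, a point $(p,q)$ satisfies $\pre(p)\le\pre(x_1)$ if it is in the left part, and $\pre(p)\ge\pre(x_1)$ if it is in the right part. Using $c$ and $\rho$, we find and divide the segment of $Y$ in the same way.

\begin{lemma}\label{lem:decode}
Given an index in either of the two segments, we can compute the point at this index and its value in constant time.
\end{lemma}
\begin{proof}
Suppose that the index is in $X$. Using (D2), we find the class of the point, the number $m$ of points of this class in the segment, and the rank $k$ of the point among them. By Property~\ref{prop:reverse}, it is the $(m-k+1)$-th point of its class in the segment of $Y$. A rank and a select query give its index there.

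Select queries on the marks of the two layouts now give the positions of its representative in $L(H)$ and in $L(K)$. Lemma~\ref{lem:exit} turns these positions into the two coordinates. The value follows from two LCA queries.
\end{proof}

Call a surviving point $(p,q)$ of the cell \emph{1-low} if the branch of $p$ is a proper descendant of $e$, or if $p\in e$ and the point is in the right part of the segment of $X$. Define \emph{2-low} in the same way using $q$, $f$, and $Y$.

\begin{property}\label{prop:low}
If $(p,q)$ is 1-low, then $p$ is a descendant of $x_1$, so $\LCA(x_1,p)=x_1$. Otherwise, $p$ is not a proper descendant of $x_1$, and $\LCA(x_1,p)=\LCA(\bar e,p)$. The symmetric statements hold for the second coordinate.
\end{property}
\begin{proof}
If $p\notin e$, then $p$ is a descendant of $x_1$ exactly when its branch is a proper descendant of $e$. If $p\in e$, then $p$ and $x_1$ lie on one vertical path. Their preorder numbers show that $p$ is a descendant of $x_1$ if the point is in the right part, and an ancestor of $x_1$ if it is in the left part. The last equality is Property~\ref{prop:lca}(b) with $y=x_1$ and $z=\bar e$.
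\end{proof}

\subparagraph{Answering a restricted HIA query.}
Every surviving point $(p,q)$ of the cell falls under at least one of three cases:
\begin{enumerate}[label=Case \arabic*:,leftmargin=55pt]
\item $p\in e$ and $q\in f$;
\item $q\notin f$;
\item $p\notin e$.
\end{enumerate}
For each case we produce $\cO(1)$ indices in the segments, called \emph{candidates}. If any point falls under the case, then one with the largest value among them will be a candidate. We evaluate all candidates by Lemma~\ref{lem:decode} and return the best one. Case~1 is the skyline search of~\cite{GGN}, with rank queries in place of predecessor searches.

\begin{lemma}\label{lem:case1}
Candidates for Case~1 can be found in constant time.
\end{lemma}
\begin{proof}
Consider the points of class $(e,f)$ in the segment of $X$, in order. The 1-low ones form a suffix. The 2-low ones form a suffix in the order of $Y$, and hence a prefix in the order of $X$. Rank queries on (D2) give the lengths of this suffix and this prefix. They divide the points into at most three intervals. By Property~\ref{prop:low}, throughout each interval the value of $(p,q)$ is given by one of the expressions
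\begin{gather*}
\weight(x_1)+\weight(x_2),\qquad \weight(p)+\weight(x_2),\\
\weight(x_1)+\weight(q),\qquad \weight(p)+\weight(q).
\end{gather*}
The first three are monotone by Property~\ref{prop:reverse}, so they are maximized at an end of the interval. The fourth is maximized by a query to (D3). For each interval we take both ends and the answer from (D3), and convert them into indices of $X$ by select queries on (D2).
\end{proof}

For the other cases we need the following lemma, which we prove in Section~\ref{sec:blocks}.

\begin{lemma}\label{lem:block}
With $\cO(n\log n)$ additional bits, computed in $\cOtilde(n)$ time, the following takes constant time during a restricted query. Given a block of the segment of $X$, find at most four of its indices that include a point with the largest value among the block's points with $q\notin f$, if there are any.
\end{lemma}

\begin{lemma}\label{lem:case2}
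Candidates for Cases~2 and~3 can be found in constant time.
\end{lemma}
\begin{proof}
We handle Case~2 using $X$; Case~3 is symmetric and uses $Y$. Choose the first and the last block of the segment, and the block containing the first point of the right part, if that part is nonempty. Every other block of the segment is a chunk and lies within one part. The chunks of this kind in each part are consecutive, and their range is computed by division by $B$.

For each side with a nonempty range and for all $\sigma,\tau\in\{0,1\}$, we query the structure (D4) for $(e,f,\mathit{side},\sigma,\tau)$ on this range and choose the returned chunk. Consider a point $(p,q)$ in the range with $q\notin f$. Its type has $\sigma=0$ exactly when it is 1-low, and $\tau=0$ exactly when it is 2-low. By Property~\ref{prop:low}, its value is its key plus
\[
(1-\sigma)\weight(x_1)+(1-\tau)\weight(x_2).
\]
This term is the same for all points of one type. So if the range has points of type $(\sigma,\tau)$, the returned chunk contains one with the largest value among them.

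We have chosen at most $3+8$ blocks, and one of them contains a best point for Case~2, if there is one. We apply Lemma~\ref{lem:block} to each of them.
\end{proof}

This proves Theorem~\ref{thm:restricted}, subject to Lemma~\ref{lem:block}.

\subsection{Order Types of Blocks}\label{sec:blocks}

We cannot afford to evaluate every point of a block. Nor can we tabulate a block's answers for all $e$ and $f$, since a block may have only a few points and hence a budget of only $\cO(\log\log n)$ bits. We show that the candidates are determined by comparisons that do not involve the query, and that the outcomes of these comparisons have a short description.

Let the block consist of the points $(p_1,q_1),\ldots,(p_t,q_t)$, in the order of $X$. For $a,k\in[t]$, put
\[
\omega_1(a,k)=\weight(\LCA(p_a,p_k)),\qquad \omega_2(a,k)=\weight(\LCA(q_a,q_k)).
\]
The \emph{order type} of the block is the table of the signs (negative, zero, or positive) of the numbers
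\begin{equation}\label{eq:forms}
\big(\sigma\,\omega_1(a,k)+\tau\,\omega_2(a',k)\big)-\big(\sigma\,\omega_1(a,k')+\tau\,\omega_2(a',k')\big)
\end{equation}
for all $a,a',k,k'\in[t]$ and $\sigma,\tau\in\{0,1\}$. The table has $4t^4$ entries, but the argument of Fredman~\cite{Fre} shows that few tables are possible.

\begin{lemma}\label{lem:types}
Blocks of $t$ points have $2^{\cO(t\log 2t)}$ distinct order types.
\end{lemma}
\begin{proof}
The nodes $\LCA(p_a,p_k)$ form a set of at most $2t-1$ nodes that is closed under taking LCAs. Number these nodes. The number of $\LCA(p_a,p_k)$ is determined by the tree that ancestry induces on the set and by the numbers of $p_1,\ldots,p_t$. There are at most $(2t)^{2t}\cdot(2t)^t$ choices for this information, and hence at most $(2t)^{6t}$ choices for both coordinates together.

Fix one choice, and regard the weights of the numbered nodes as real variables. Then~\eqref{eq:forms} is a fixed family of $4t^4$ linear forms in at most $4t$ variables. Let $F(N,D)$ be the largest possible number of sign vectors of $N$ linear forms in $D$ variables. The assignments with a given sign vector form a convex set. A further nonzero form splits such a set into at most three parts, and does so only if the set meets the hyperplane on which the form vanishes. Thus
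\[
F(N,D)\le F(N-1,D)+2F(N-1,D-1),\qquad F(0,D)=F(N,0)=1,
\]
and $F(N,D)\le(2N+1)^D$ by induction. There are therefore at most $(2t)^{6t}(8t^4+1)^{4t}$ order types.
\end{proof}

The next lemma replaces the query node by a point of the block, except on a set of points among which the query node makes no distinction.

\begin{lemma}\label{lem:pivot}
Let $I\subseteq[t]$ be nonempty. There are $a\in I$ and $A\subseteq I$ such that
\begin{enumerate}[label=(\roman*)]
\item $\LCA(x_1,p_k)$ is the same node for all $k\in A$, and
\item $\LCA(x_1,p_k)=\LCA(p_a,p_k)$ for all $k\in I\setminus A$.
\end{enumerate}
They can be computed, in time polynomial in $b$ and $t$, from the shape of $H$, the branch $e$, the classes of the points of $I$, their order in $X$, and the knowledge of which of them are 1-low. The symmetric statement holds for the second coordinate, with the order in $Y$.
\end{lemma}
\begin{proof}
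Suppose first that some point of $I$ is 1-low. Let $A$ consist of all such points, and take any $a\in A$. Property~\ref{prop:low} gives (i). It also shows that $p_a$ is a descendant of $x_1$, and that no $p_k$ with $k\in I\setminus A$ is a proper descendant of $x_1$. So (ii) follows from Property~\ref{prop:lca}(b).

Now suppose that no point of $I$ is 1-low. Let $g$ be the lowest ancestor of $e$ in the shape whose subtree contains the branch of some $p_k$ with $k\in I$. Let $A$ consist of all $k\in I$ for which the branch of $p_k$ is a proper descendant of $g$.

If $A$ is nonempty, take any $a\in A$. We have $g\ne e$, since otherwise the points of $A$ would be 1-low. By the choice of $g$, for $k\in A$ the nodes $x_1$ and $p_k$ lie below different children of $\bar g$. Hence $\LCA(x_1,p_k)=\bar g$, which gives (i). For $k\in I\setminus A$, the node $p_k$ is not a proper descendant of $\bar g$, while $x_1$ and $p_a$ are descendants of $\bar g$. By Property~\ref{prop:lca}(b), both sides of (ii) equal $\LCA(\bar g,p_k)$.

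If $A$ is empty, (i) holds vacuously. Let $a$ be the last index of $I$ with $p_a\in g$. The block is sorted by preorder, so no $p_k$ with $k\in I$ is a proper descendant of $p_a$. Moreover, $p_a$ is an ancestor of $x_1$. This is clear if $g\ne e$, and if $g=e$ it holds because the point is not 1-low. Property~\ref{prop:lca}(b) with $y=p_a$ and $z=x_1$ gives (ii).

All of these choices use only the listed information.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
We compute the order type of every block. For each size $t$, we number the distinct order types that occur, by sorting them. As $t\le b^2$, this takes $\cOtilde(n)$ time. The \emph{description} of a block consists of the classes of its points, their relative order in $Y$, and the number of its order type. By Lemma~\ref{lem:types}, it has $\cO(t\log b+t\log 2t)=\cO(t\log\log n)$ bits. We reserve the same number $\cO(\log\log n)$ of bits for every index of $X$, and write each description into the bits reserved for its block. This takes $\cO(n\log n)$ bits and needs no pointers.

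During a query, we form a \emph{signature} of the block. It consists of $t$, the description, the shapes of $H$ and $K$, the numbers $e$ and $f$, and the number of points of the block that lie in the left part. The signature has $\cO(b^2\log\log n)=o(\log n)$ bits and is assembled in constant time. We claim that it determines suitable indices.

The classes determine $I=\{k\in[t]:q_k\notin f\}$, and we may assume that $I$ is nonempty. The signature tells which points are 1-low. It also tells which points of $I$ are 2-low, since for $q_k\notin f$ this depends only on the branch of $q_k$. Lemma~\ref{lem:pivot} thus yields $(a,A)$ for the first coordinate and $(a',A')$ for the second.

Divide $I$ into four groups according to membership in $A$ and in $A'$. For a group, let $\sigma=0$ if it is inside $A$ and $\sigma=1$ otherwise. Define $\tau$ likewise from $A'$. By (i) and (ii), the value of each point $k$ of the group is
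\[
\sigma\,\omega_1(a,k)+\tau\,\omega_2(a',k)
\]
plus a term common to the whole group. The order type therefore identifies a best point of every nonempty group, which proves the claim.

We store these indices, at most four, in one table addressed by the signature. The table has $2^{o(\log n)}=n^{o(1)}$ entries. Each entry is computed in polylogarithmic time from the numbered list of order types. Entries whose addresses cannot arise as signatures are arbitrary.
\end{proof}

The proofs of Theorems~\ref{thm:restricted} and~\ref{thm:main} are now complete.

\subsection{More Space or Longer Words}

The particular value of $b$ was used only in the bounds on space and construction time, in the representation of strings, and in the lookup table. With more bits available, we can do without the table.

\begin{lemma}\label{lem:wide}
For every integer $b$ with $\log^{1/3}n\le b\le n$, HIA queries can be answered in $\cO(\log_bn)$ time with $\cO(nb^2\log n)$ bits in addition to the weights. The structure can be built deterministically in $\cOtilde(nb^2)$ time.
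\end{lemma}
\begin{proof}
We use the construction above with this $b$ and $h=\lceil\log_bn\rceil$, and make two changes.

First, we set $B=1$. Each block is then a single point and is its own candidate, so Section~\ref{sec:blocks} is not needed and shapes are not used by queries. The structures (D4) now take $\cO(nhb^2)$ bits.

Second, the strings of Lemma~\ref{lem:locate} and of (D2) have alphabets of size $\cO(b^2)$, which may no longer be polylogarithmic. We store them as plain arrays, together with one bit vector per letter marking its occurrences. This supports access, rank, and select in constant time with $\cO(nhb^2)$ bits.

The remaining components take $\cO((n+b^2)\log n+nh\log\log n)$ bits. Since $h=\cO(\log n)$ and $\log\log n=\cO(b)$, the total is $\cO(nb^2\log n)$ bits. Each component is built in $\cOtilde(nb^2)$ time as before. Restricted queries still take constant time, so an HIA query takes $\cO(h)$ time by Lemma~\ref{lem:walk}.
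\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
Let $R=Sw/n\ge\log n$. If $R\le\log^2n$, then $\log R=\Theta(\log\log n)$, and we use Theorem~\ref{thm:main}. Otherwise, we apply Lemma~\ref{lem:wide} with $b=\min(n,\lfloor R^{1/4}\rfloor)$. Both $b^2$ and $\log n$ are at most $\sqrt R$, so $nb^2\log n\le nR=Sw$. Together with the weights, the structure thus takes $\cO(S)$ words. Its query time is $\cO(\log_bn)=\cO(1+\log n/\log R)$, and its construction time is $\cOtilde(n\sqrt R)$.
\end{proof}

\appendix

\section{Description of the Lower Bound of \cite{CGP,Pat}}\label{app:lb}

The lower bound for HIA is usually quoted for $\cOtilde(n)$ space. We recall the reduction of~\cite{CGP} to make clear that it applies to every $S$ and $w$. Nothing in this section is new.

In the butterfly of degree $\Delta$ and depth $d$, sources and sinks are indexed by $[\Delta]^d$. There is a unique path from a source $y$ to a sink $z$. Its $i$-th edge leads from $z_1\cdots z_{i-1}y_i\cdots y_d$ to $z_1\cdots z_iy_{i+1}\cdots y_d$. This edge is identified by the strings $z_1\cdots z_i$ and $y_d\cdots y_i$, whose lengths sum to $d+1$. P\u{a}tra\c{s}cu~\cite{Pat} proved the following for butterflies with $n$ edges and suitable degree: a structure with $S$ cells of $w$ bits that answers source-to-sink reachability queries in an arbitrary given subgraph needs $\Omega(\log n/\log(Sw/n))$ probes.

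Given a subgraph, start with two complete $\Delta$-ary tries of depth $d$. For every missing edge, create a label and attach its two leaves to the two nodes that identify the edge. For every trie node of depth $d$, create an auxiliary label with one leaf attached to this node and the other attached to the root of the other trie. Weight all nodes by depth. The resulting trees are labelled and have $\cO(n)$ nodes.

Now query the nodes $z_1\cdots z_d$ and $y_d\cdots y_1$. Ancestors induced by an auxiliary label have total weight at most $d$. The label of a missing edge induces ancestors of total weight $d+1$ exactly when this edge lies on the path from $y$ to $z$, and never induces heavier ones. So $z$ is reachable from $y$ if and only if the answer has weight at most $d$.

\section{Proof of Corollary~\ref{cor:lcs}}\label{app:lcs}

We use the algorithm from Section~3 of the full version of~\cite{CGP}. It handles a substitution with $\cO(\log\log n)$ work on structures of size $\cO(n)$, a constant number of HIA queries on the suffix trees of $T$ and its reverse, and a constant number of \emph{concatenation queries}. A concatenation query receives fragments $U$ and $V$ of $T$ and asks for the longest prefix (or, symmetrically, suffix) of $UV$ that occurs in $T$. In~\cite{CGP} these queries use $\cO(n\log n)$ space. We answer the HIA queries by Theorem~\ref{thm:main}, and the concatenation queries by a standard use of range searching, as follows.

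For every split of $T$ into a prefix and a suffix, create a point whose coordinates are the lexicographic ranks of the reversed prefix and of the suffix. The splits whose prefix ends with $U$ form a range of first coordinates. We find this range in $\cO(\log\log n)$ time with the linear-size weighted ancestor structure already used in~\cite{CGP}.

Let $V$ start at position $i$ of $T$. Among the splits in the range, we need one whose suffix has the longest common prefix with $V$. It suffices to examine the two whose suffixes are lexicographically nearest to the suffix starting at $i$, one from each side, allowing equality. They are found by a range predecessor and a range successor query, and compared by LCA queries in the suffix tree. Range predecessor and successor queries take $\cO(\log^\epsilon n)$ time with a structure of size $\cO(n)$~\cite{NN}, which can be built in $\cOtilde(n)$ time~\cite{BP}. Taking $\epsilon=1/2$ gives the claimed bounds.\qed

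\end{document}
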